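\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\BB{\mathcal{B}}
\def\Hn{\mathcal{H}^{n-1}}
\def\bd{\partial\Omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Balanced split loci and Hamilton-Jacobi equations\\ with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angulo Ardoy and Guijarro classified the balanced split loci of a convex Hamilton-Jacobi equation with $C^\infty$ data. We prove the classification for $C^2$ data, and identify the set of parameters as an explicit bounded open convex set. For $C^1$ data, every balanced split locus is still a singular locus. Stated for families of characteristics, the full classification holds for $C^{1,1}$ data in all dimensions, and for $C^1$ data in dimension $2$. In each dimension $n\geq3$ it fails for some $C^{1,\alpha}$ data.
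\end{abstract}

\section{Introduction}

We are concerned with the Dirichlet problem
\begin{equation}\label{HJ}
H(p,du(p))=1\quad\text{in }\Omega,\qquad u=g\quad\text{on }\bd,
\end{equation}
where $\Omega$ is a compact $n$-manifold with boundary and $H$ is dual to a Finsler metric. The characteristics are geodesics issuing from $\bd$. They eventually cross, so a global solution requires a rule for stopping them. The viscosity solution stops each one when it ceases to minimize.

Angulo Ardoy and Guijarro \cite{AG2} isolated an infinitesimal property of this rule, the \emph{balanced} condition. It involves only the directions of the characteristics, and not the values they carry. In \cite{AG} they proved that this condition determines the rule up to finitely many parameters: the \emph{balanced split loci} correspond to an open subset of $H^1(\Omega,\bd)$. Their proof, also presented in \cite{An}, describes such a locus up to codimension $3$ and assumes $C^\infty$ data. They point out in \cite[\S2.4]{AG} that the definition makes sense for rougher data, but that the structure theory, and possibly the answer, may change. We know of no later improvement of their theorem. Work on cut loci such as \cite{MM,CM,Sa,MT,CCHW} starts from a given viscosity solution, while here the existence of a solution is the conclusion.

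Characteristics are defined as soon as the data are $C^1$, and our aim is to decide whether the classification holds in that generality. The positive results come from showing that the one-form dual to the characteristics has bounded variation and is closed. No stratification is needed. The negative result is a balanced family for which that form is not closed, although its boundary values are exact.

\subsection{Outline}
Section 2 contains the statements, some examples, and an extension to Hamiltonians that depend on $u$. Section 3 collects elementary lemmas. In Section 4 we cover a balanced family by Lipschitz Lagrangian pieces. Section 5 deduces the classification from a local theorem, whose proof occupies Section 6. The counterexample is built in Section 7.

\section{Statement of results}

\subsection{Setting}
Let $M$ be a smooth manifold of dimension $n\geq2$, and $\Omega\subset M$ a compact connected domain with interior $\Omega^\circ$ and nonempty $C^1$ boundary. Let $g\in C^1(\bd)$. The \emph{data are $C^{k,\alpha}$} if both $\bd$ and $g$ are. The function $H:T^*M\to\RR$ is positively homogeneous of degree $1$. Off the zero section it is positive and $C^2$, and $H^2$ has positive definite Hessian on the fibres. We write $\varphi$ for the dual norm, $\ell$ for its length functional, and $\Phi_t$ for the Hamiltonian flow, which is $C^1$. Paths are Lipschitz, and cohomology has real coefficients.

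The only compatibility we assume is that the data are noncharacteristic:
\begin{equation}\label{nonchar}
dg(v)<\varphi(v)\qquad\text{for all }v\in T\bd,\ v\neq0.
\end{equation}
Then at each $z\in\bd$ there is a unique covector $\Gamma(z)$ with $H=1$ that restricts to $dg$ and whose dual vector points strictly inwards. By the implicit function theorem, $\Gamma$ is continuous, Lipschitz or $C^1$ when the data are $C^1$, $C^{1,1}$ or $C^2$. Put $\Delta(t,z)=\Phi_t(\Gamma(z))$, let $F(t,z)$ be its base point, and let
$$V=\{(t,z)\in[0,\infty)\times\bd:\ F(s,z)\in\Omega^\circ\text{ for }0<s\leq t\}.$$
We identify $(t,z)\in V$ with the \emph{characteristic} $F([0,t],z)$. The map $\Delta$ is injective on $V$.

\begin{dfn}
A \emph{field} on a manifold assigns to each point $p$ a nonempty set $R_p$ of covectors, so that its graph is compact over compact sets. It is \emph{balanced} at $p$ if, in a chart,
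\begin{equation}\label{bal}
p_i\to p,\quad \frac{p_i-p}{|p_i-p|}\to e,\quad R_{p_i}\ni w_i\to w
\qquad\Longrightarrow\qquad w(e)=\min_{w'\in R_p}w'(e).
\end{equation}
\end{dfn}

This is the condition of \cite{AG}, written for covectors. It does not depend on the chart. Up to sign, it is the submonotonicity of Spingarn \cite{Sp}.

\begin{dfn}[\cite{AG}]\label{split}
For a closed set $S\subset\Omega$ disjoint from $\bd$, let $A(S)\subset V$ be the set of characteristics that miss $S$. We say $S$ \emph{splits} $\Omega$ if $t$ is bounded on $A(S)$ and $F:A(S)\to\Omega\setminus S$ is bijective. In that case, let $R_p$ be the fibre over $p$ of the closure of $\Delta(A(S))$. Then $S$ is a \emph{balanced split locus} if it is the closure of $\{p\in S:\sharp R_p\geq2\}$ and \eqref{bal} holds at its points.
\end{dfn}

We have made explicit two conventions that are used tacitly in \cite{AG}: $S$ lies in the interior, and it is reached in bounded time. Below $C^2$, closed sets are too restrictive (see \S\ref{examples}), and it is better to record the characteristics themselves.

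\begin{dfn}
A \emph{family} is a compact set $K\subset V$ such that $F(K)=\Omega$, and $(t,z)\in K$ implies $(s,z)\in K$ for $0\leq s\leq t$. It is \emph{balanced} if its field $R_p=\Delta(K\cap F^{-1}(p))$ is balanced on $\Omega^\circ$.
\end{dfn}

\subsection{Results}
For $c\in H^1(\Omega,\bd)$, define
\begin{equation}\label{kappa}
\kappa(c)=\sup_\gamma\frac{g(\gamma(1))-g(\gamma(0))+\langle c,\gamma\rangle}{\ell(\gamma)},\qquad \BB=\{c:\kappa(c)<1\},
\end{equation}
where $\gamma:[0,1]\to\Omega$ runs over the nonconstant paths with both ends on $\bd$. The set $\BB$ is bounded, open and convex, and it contains $0$ under the compatibility condition of \cite{AG} (Lemma \ref{convex}). Represent $c$ by a smooth closed form $\eta$ that vanishes near $\bd$. As in Mather theory \cite{Ma,Fa}, put
\begin{equation}\label{LO}
u_\eta(p)=\inf\Big\{g(\gamma(0))+\ell(\gamma)-\int_\gamma\eta:\ \gamma\text{ joins $\bd$ to $p$ in }\Omega\Big\}.
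\end{equation}
Let $K_c$ be the set of characteristics that minimize in \eqref{LO}. Let $Sing_c$ be the closure of the set of interior points where $u_\eta$ is not differentiable. Both depend only on $c$. For $\eta=0$, \eqref{LO} is the Lax-Oleinik formula for \eqref{HJ}.

The first theorem is about the objects studied in \cite{AG}.

\begin{theorem}\label{thmA}
For $C^1$ data and any balanced split locus $S$, there is a unique $c\in\BB$ with $\overline{A(S)}=K_c$, and $S=Sing_c$. For $C^2$ data, $c\mapsto Sing_c$ is a bijection from $\BB$ onto the set of balanced split loci.
\end{theorem}

For families, the bijection needs less regularity.

\begin{theorem}\label{thmB}
Assume that the data are $C^{1,1}$, or that they are $C^1$ and $n=2$. Then $c\mapsto K_c$ is a bijection from $\BB$ onto the set of balanced families.
\end{theorem}

In particular, when $0\in\BB$, uniqueness holds in these classifications exactly when $H^1(\Omega,\bd)=0$. The restriction on the dimension cannot be removed:

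\begin{theorem}\label{thmC}
There is $\alpha>0$ with the following property. For each $n\geq3$ there are a flat torus $\TT^{n-1}$, a smooth, reversible, translation invariant $H$ on $\Omega=[0,2]\times\TT^{n-1}$, a function $g\in C^{1,\alpha}(\bd)$ satisfying \eqref{nonchar}, and a balanced family whose field is almost everywhere a one-form that is not closed. This family is not any $K_c$.
\end{theorem}

Our $\alpha$ is small. We do not know whether Theorem \ref{thmB} holds for $n\geq3$ and H\"older exponents close to $1$.

Theorems \ref{thmA} and \ref{thmB} rest on a local statement in which no Hamiltonian appears. A \emph{Lagrangian piece} is a Lipschitz map $(X,P):D\to\RR^n\times\RR^n$, with $D\subset\RR^n$ open and bounded, such that $DX^TDP$ is symmetric almost everywhere. A field is \emph{Lagrangian} if, locally over the base, its graph is covered by the images of finitely many Lagrangian pieces.

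\begin{theorem}\label{thmD}
A balanced Lagrangian field is single-valued almost everywhere, and the resulting one-form $\omega$ has locally bounded variation and satisfies $d\omega=0$ as a distribution.
\end{theorem}

\subsection{Examples}\label{examples}
In the euclidean ring $1\leq|x|\leq2$ with $g=0$, we have $\kappa(c)=|c|$. The interval $\BB=(-1,1)$ parametrizes the concentric spheres, as in \cite{AG}.

Santilli \cite{Sa} found a convex body with $C^{1,1}$ boundary for which, with $g=0$, the set $Sing_0$ has interior points. A split locus has none, since $R_p$ would be empty there. By Theorem \ref{thmA}, this body has no balanced split locus, so $C^2$ cannot be replaced by $C^{1,1}$ in that theorem. By Theorem \ref{thmB}, it has exactly one balanced family.

For reversible metrics, the parameters of \cite{AG} amount to the classes for which each quotient in \eqref{kappa} is less than $1$. This inequality must be required uniformly, even for smooth data. Give $\RR^2/\ZZ^2$ the metric $a(y)^2(dx^2+dy^2)$, where $a(0)=1$, $a>1$ elsewhere, and $a=10$ for $|y-\frac12|\leq\frac14$. Remove a small disc centred on $y=\frac12$, and take $g=0$. Cutting off $x$ near the disc turns $dx$ into a closed form $\eta$ that vanishes near $\bd$ and has norm less than $1$ off the circle $y=0$. Each quotient is less than $1$, but paths that wind many times along that circle show that $\kappa([\eta])=1$. The pointwise condition fails for $s\eta$ with $s>1$, so it is not open.

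\subsection{Extensions}
Theorem \ref{thmD} also applies to Hamiltonians that depend on the unknown, a case proposed in \cite[\S2.4]{AG}.

\begin{cor}\label{contact}
Let $G(p,r,w)$ be $C^2$ and convex in $w\in T_p^*M$. Let the data be $C^{1,1}$, and let $\Gamma$ be a Lipschitz field of covectors along $\bd$ that restricts to $dg$, with $G(z,g(z),\Gamma(z))=0$ and $G_w$ pointing strictly inwards. Define $V$, $F$, $\Delta$ by the characteristic equations of $G$, and let $h:V\to\RR$ be the value carried by the characteristics. If $H^1(\Omega,\bd)=0$ and $K$ is a balanced family, then $h=u\circ F$ on $K$, where $u$ is a Lipschitz viscosity solution of $G(p,u,du)=0$ with $u|_{\bd}=g$.
\end{cor}

\section{Preliminaries}

\subsection{Minimizing paths}
A unit speed path in $\Omega^\circ$ that minimizes length locally is a geodesic, so it has no corners. Take, in a chart, a geodesic arc that ends at $p$ with covector $w$. Adding a linear function of time to its last portion, we can move its end to a nearby point $q$. By the first variation formula, the length grows by at most
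\begin{equation}\label{first}
w(q-p)+C|q-p|^2.
\end{equation}
The same holds at the initial point, with $-w$ in place of $w$. The constant is locally uniform for arcs whose length is bounded below.

By \eqref{nonchar} and a partition of unity, $g$ has a $C^1$ extension $\bar g$ with $H(d\bar g)\leq\theta<1$ near $\bd$. So there is $\eps_0>0$ such that
\begin{equation}\label{short}
\bar g(\gamma(1))-g(\gamma(0))\leq\theta\,\ell(\gamma)\qquad\text{if }\gamma(0)\in\bd,\ \ell(\gamma)\leq\eps_0.
\end{equation}

\begin{lem}\label{transv}
Let $\gamma$ be a unit speed path in $\Omega$ that meets $\bd$ only at $z=\gamma(0)$. If its short initial arcs minimize $g(\text{start})+\ell$ among short paths from $\bd$ with the same end, then $\gamma$ is a characteristic.
\end{lem}
\begin{proof}
In our applications $\gamma$ minimizes length locally in $\Omega^\circ$, and we include this in the hypothesis. Thus it is a geodesic, with an initial velocity $X$. Use a $C^1$ chart in which $z=0$ and $\Omega$ is a half-space. For $y\in T_z\bd$, compare $\gamma|_{[0,s]}$ with the segment from $sy$ to $\gamma(s)$, and let $s\to0$. We get $dg(y)+\varphi(X-y)\geq1$, with equality at $y=0$. So the dual of $X$ restricts to $dg$. By \eqref{nonchar}, $X$ is not tangent to $\bd$, and its dual is $\Gamma(z)$.
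\end{proof}

For $p$ near $\bd$, let $u_*(p)$ be the minimum of $g(\gamma(0))+\ell(\gamma)$ over the paths from $\bd$ to $p$ of length at most $\eps_0$. By \eqref{short}, the minimizers have length $O(\dist(p,\bd))$ and do not return to $\bd$. The length constraint is thus inactive, and they are characteristics. In particular, \emph{every point near $\bd$ is the end of a short characteristic}.

\begin{lem}\label{convex}
The set $\BB$ is bounded, open and convex. It contains $0$ if $g(y)-g(z)<d(z,y)$ for all $y\neq z$ in $\bd$, where $d$ is the length distance in $\Omega$.
\end{lem}
\begin{proof}
The function $\kappa$ is a supremum of affine functions, and $0\leq\kappa(c)\leq\max H(d\bar g+\eta)$. So it is convex and continuous. Finitely many paths generate $H_1(\Omega,\bd)$, and testing with them and their reverses bounds $\BB$. The last claim follows from \eqref{short} for close pairs of points, and from compactness for the others.
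\end{proof}

\subsection{Two consequences of the balanced condition}

\begin{lem}\label{nocross}
Let $K$ be a balanced family, $(t',z)\in K$ and $0<t<t'$. Then $(t,z)$ is the only element of $K$ that ends at $p=F(t,z)$.
\end{lem}
\begin{proof}
Let $X=\partial_tF(t,z)$, and apply \eqref{bal} to $\Delta(s,z)$ with $s\downarrow t$. Every $w\in R_p$ has $w(X)\geq1$. As $H(w)=\varphi(X)=1$, strict convexity gives $w=\Delta(t,z)$. Now use that $\Delta$ is injective.
\end{proof}

\begin{lem}\label{expand}
If $R$ is a balanced field and $u$ is locally Lipschitz with $du\in R$ almost everywhere, then at every point $p$
\begin{equation}\label{exp}
u(q)=u(p)+\min_{w\in R_p}w(q-p)+o(|q-p|).
\end{equation}
In particular, $u$ is differentiable exactly where $\sharp R_p=1$.
\end{lem}
\begin{proof}
The difference $u(p+re)-u(p)$ lies between the integrals over $s\in[0,r]$ of the minimum and the maximum of $w(e)$ on $R_{p+se}$. This holds for almost every parallel segment, and so for all of them by semicontinuity. If $r_i\to0$ and $e_i\to e$, then by \eqref{bal} both integrands tend to $\min_{R_p}w(e)$, uniformly on $(0,r_i]$.
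\end{proof}

\section{Balanced families are Lagrangian}

\begin{prop}\label{lagr}
The field of a balanced family $K$ is Lagrangian on $\Omega^\circ$ in each of these cases:
\begin{enumerate}
\item[(a)] the data are $C^{1,1}$;
\item[(b)] $K$ contains $[0,\eps]\times\bd$ for some $\eps>0$;
\item[(c)] $n=2$.
\end{enumerate}
\end{prop}
\begin{proof}
By compactness, it suffices to fix $(t_0,z_0)\in K$ with $t_0>0$, and to cover by one piece the image under $\Delta$ of a neighbourhood of this point in $K$.

(a) The map $\Delta$ is locally Lipschitz. The pull-back of the symplectic form by $\Gamma$ is $d(dg)=0$. The flow is symplectic and $H\circ\Delta=1$, so the pull-back by $\Delta$ vanishes almost everywhere.

(b) For small $t$, a minimizer for $u_*(F(t,z))$ is a short characteristic. It belongs to $K$, so it is $(t,z)$ by Lemma \ref{nocross}. Hence all characteristics minimize for $u_*$ up to a fixed time. Let $p=F(t,z)$ be an interior point near $\bd$. Applying \eqref{first} to the arcs before and after $p$, we find
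$$|u_*(q)-u_*(p)-\Delta(t,z)(q-p)|\leq C|q-p|^2,$$
locally uniformly. So $u_*$ is semiconcave and semiconvex, hence $C^{1,1}$, near $p$ \cite[Ch.~3]{CS}, and $du_*(p)=\Delta(t,z)$. Take a small $t_1>0$. The image under $\Phi_{t_0-t_1}$ of the graph of $du_*$ near $F(t_1,z_0)$ is the required piece.

(c) We use the classical fact that disjoint geodesics on a surface have Lipschitz directions. Choose coordinates $(x,y)$ centred at $F(t_0/2,z_0)$ in which that characteristic crosses $x=0$ transversally. For $(t,z)\in K$ near $(t_0,z_0)$, the corresponding arcs are graphs $y_z(x)$, $|x|\leq\delta$. They are disjoint by Lemma \ref{nocross}. The flow is $C^1$, so for small $\delta$ the difference $k$ of two such graphs satisfies
$$|k'(x)-k'(0)|\leq\tfrac12\big(|k(0)|+|k'(0)|\big).$$
If $|k'(0)|>(1+2/\delta)|k(0)|$, then $|k'|>|k(0)|/\delta$ throughout, and $k$ has a zero. Therefore $y_z'(0)$ is a Lipschitz function of $y_z(0)$. Extending it to an interval gives a Lipschitz curve in $\{H=1\}$. The flow sweeps out from this curve a Lipschitz surface in $\{H=1\}$ tangent to the Hamiltonian vector field, and such a surface is Lagrangian.
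\end{proof}

\section{Proof of the classification theorems}

Throughout this section we assume Theorem \ref{thmD}. The next two propositions hold for $C^1$ data.

\subsection{Proof of Theorem \ref{thmB}}

\begin{prop}\label{direct}
For $c\in\BB$, the set $K_c$ is a balanced family, and its field equals $du_\eta+\eta$ almost everywhere. The map $c\mapsto K_c$ is injective on $\BB$.
\end{prop}
\begin{proof}
Any path from $\bd$ can be continued back to $\bd$ with bounded extra length. So the functional in \eqref{LO} is at least $(1-\kappa(c))\ell(\gamma)-C$, and minimizers exist and have bounded length. On a path that ends at $y\in\bd$, the functional is at least $g(y)+(1-\kappa(c))\ell(\gamma)$. So $u_\eta=g$ on $\bd$, and minimizers do not return to $\bd$. By Lemma \ref{transv} they are characteristics. Limits and initial arcs of minimizers minimize, so $K_c$ is a family.

In a chart, let $\hat u$ be $u_\eta$ plus a primitive of $\eta$. For $w\in R_p$, \eqref{first} gives
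$$\hat u(q)\leq\hat u(p)+w(q-p)+C|q-p|^2.$$
So $w=d\hat u(p)$ wherever the Lipschitz function $\hat u$ is differentiable. Adding the same inequality for $w'\in R_q$, we get $(w'-w)(q-p)\leq2C|q-p|^2$, which implies \eqref{bal}. Finally, if $K_c=K_{c'}$, then $\eta-\eta'$ is the differential of $u_{\eta'}-u_\eta$, which vanishes on $\bd$.
\end{proof}

\begin{prop}\label{converse}
A balanced family $K$ with Lagrangian field equals $K_c$ for some $c\in\BB$.
\end{prop}
\begin{proof}
\emph{Step 1: the class.} By Theorem \ref{thmD}, $\omega$ has Lipschitz primitives on coordinate balls and half-balls. As $K$ is compact in $V$, the sets $R_p$ converge to $R_z=\{\Gamma(z)\}$ when $p\to z\in\bd$. So a primitive on a half-ball is differentiable at each such $z$, with differential $\Gamma(z)$, and we can normalize it to equal $g$ on $\bd$. Formula \eqref{exp} then holds at interior and boundary points alike.

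Cover $\Omega$ by interior balls and half-balls $U_i$ with such primitives $u_i$, and take a smooth partition of unity $\chi_i$. Put $u=\sum\chi_iu_i$ and $\eta=\omega-du$. On $U_j$ we have $\eta=\sum_i(u_j-u_i)d\chi_i$, and each $u_j-u_i$ is locally constant. So $\eta$ is smooth, closed, and zero near $\bd$, while $u=g$ on $\bd$. Let $c=[\eta]$.

\emph{Step 2: the minimizers.} Define the defect of a path by
$$D(\gamma)=\ell(\gamma)-\int_\gamma\eta-u(\text{end})+u(\text{start}).$$
It is additive, and nonnegative by \eqref{exp}. It vanishes on the elements of $K$, by Lemma \ref{nocross}. Hence $u=u_\eta$, and the minimizers in \eqref{LO} are the paths from $\bd$ with zero defect.

Let $\gamma:[0,T]\to\Omega$ be any unit speed path with zero defect. Suppose that $\gamma(s)=z\in\bd$ with $s>0$. In a half-space chart, a limit $X$ of $(z-\gamma(s-h))/h$ as $h\downarrow0$ satisfies $\varphi(X)\leq1$ and $\Gamma(z)(X)=1$. So $X$ is dual to $\Gamma(z)$ and points strictly inwards. This is absurd, as $\gamma(s-h)\in\Omega$. Thus $\gamma((0,T])\subset\Omega^\circ$.

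For $0<s<T$, follow an element of $K$ up to $\gamma(s)$, and then follow $\gamma$. This path has zero defect, so it has no corner. Hence $\gamma|_{[0,s]}$ is a final arc of that element of $K$. We conclude that $T\leq T_K:=\max_Kt$, and that $\gamma\in K$ if $\gamma(0)\in\bd$. So $K=K_c$.

\emph{Step 3: $\kappa(c)<1$.} Otherwise there are paths $\gamma_k$ with ends on $\bd$ and $D(\gamma_k)/\ell(\gamma_k)\to0$. Their lengths are bounded below, by \eqref{short}. Note that a uniform limit of paths with $\ell\to L$ and $D\to0$ has length $L$ and zero defect. If a subsequence of the lengths is bounded, we thus get a nonconstant path with zero defect that ends on $\bd$. If $\ell(\gamma_k)\to\infty$, there are subarcs of length $T_K+1$ whose defects tend to $0$, and we get a path of that length with zero defect. Both contradict Step 2.
\end{proof}

Theorem \ref{thmB} follows from Propositions \ref{lagr}, \ref{direct} and \ref{converse}.

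\subsection{Proof of Theorem \ref{thmA}}
Let $S$ be a balanced split locus. Points near $\bd$ are ends of short characteristics, and these belong to $A(S)$. By injectivity, no element of $A(S)$ comes back near $\bd$. So $K=\overline{A(S)}$ is compact in $V$. As $S$ is nowhere dense, $K$ is a family. The set $A(S)$ is open, so by invariance of domain the inverse of $F|_{A(S)}$ is continuous on $\Omega^\circ\setminus S$. There $R$ is single-valued and \eqref{bal} is trivial. Thus $K$ is balanced, and Propositions \ref{lagr}(b) and \ref{converse} give $K=K_c$ with $c\in\BB$. By Proposition \ref{direct} and Lemma \ref{expand}, $c$ is unique and $S=Sing_c$.

Now let the data be $C^2$ and $c\in\BB$. We must see that $Sing_c$ is a balanced split locus with $\overline{A(Sing_c)}=K_c$. The argument is the usual one for cut loci (cf.~\cite{MM,CM}). The map $\Delta$ is a $C^1$ immersion, and it pulls the Liouville form back to $d(t+g(z))$. The map $F$ is a diffeomorphism near $t=0$, so $K_c$ contains a collar. Put
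$$\rho(z)=\max\{t:(t,z)\in K_c\},\qquad A=\{(t,z):0\leq t<\rho(z)\}.$$

We claim that $dF$ is invertible on $A$. If not, there is a $C^1$ curve in $V$, starting at a point of $A$ with $t>0$, whose image $(p_s,w_s)$ under $\Delta$ satisfies $\dot p_0=0$ and $\xi:=\dot w_0\neq0$. With $\hat u$ as above, the value carried to $p_s$ by the corresponding characteristic is
$$\hat u(p_0)+\int_0^sw_r(\dot p_r)\,dr=\hat u(p_0)+w_0(p_s-p_0)+o(s^2).$$
Apply \eqref{first} to that characteristic, and also to the minimizing arc beyond $p_0$:
\begin{align*}
\hat u(q)&\leq\hat u(p_0)+w_0(p_s-p_0)+w_s(q-p_s)+C|q-p_s|^2+o(s^2),\\
\hat u(q)&\geq\hat u(p_0)+w_0(q-p_0)-C|q-p_0|^2.
\end{align*}
Take $q=p_0-\eps s\xi$, subtract, divide by $s^2$ and let $s\to0$. We get $0\leq(2C\eps^2-\eps)|\xi|^2$, which is false for small $\eps$.

Let $a\in A$, and let $O$ be a neighbourhood of $a$ on which $F$ is a diffeomorphism. By Lemma \ref{nocross} and compactness, the elements of $K_c$ that end near $F(a)$ lie in $O$. So a neighbourhood of $a$ lies in $K_c$, and hence in $A$. Therefore $S=\Omega\setminus F(A)$ is closed and misses $\bd$. By Lemma \ref{nocross}, $F|_A$ is injective and $F(\rho(z),z)\in S$. So $A(S)=A$, the set $S$ splits $\Omega$, and $\overline{A(S)}=K_c$.

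The same lemma gives $Sing_c\subset S$. Near an interior point $p\notin Sing_c$, the function $\hat u$ is $C^1$. An integral curve of the vector field dual to $d\hat u$ prolongs the minimizer beyond $p$, so $p\in F(A)$. Thus $S=Sing_c$ is the closure of $\{\sharp R_p\geq2\}$, and it is balanced by Proposition \ref{direct}. \qed

\subsection{Proof of Corollary \ref{contact}}
The maps $\Delta$ and $h$ are locally Lipschitz, and the classical strip condition says that $\Delta$ pulls the Liouville form back to $dh$. So the field is Lagrangian. Step 1 of Proposition \ref{converse} and the cohomological hypothesis give $\omega=du$ with $u=g$ on $\bd$. Along an element of $K$, before its end, \eqref{bal} and \eqref{exp} show that the right derivative of $u\circ F$ is $\Delta(\partial_tF)=\partial_th$. Hence $h=u\circ F$ on $K$, and $G(p,u(p),w)=0$ for all $w\in R_p$. By \eqref{exp}, the superdifferential of $u$ at $p$ is the convex hull of $R_p$, on which $G\leq0$. The subdifferential is $R_p$ if this is a single point, and is empty otherwise. \qed

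\section{Proof that $d\omega=0$}

We prove Theorem \ref{thmD} by restricting $\omega$ to lines. The key observation is that a function which can only jump down has to climb continuously between jumps.

\begin{lem}\label{indicatrix}
Let $a$ be a bounded function on an open interval. Suppose that it has one-sided limits at each point, and that its value lies between them. Let $n(\lambda)$ be the number of points of continuity where $a=\lambda$, and let $j$ be the sum of the sizes of the jumps. Then the variation of $a$ is $\int n(\lambda)\,d\lambda+j$. If all jumps are downward, then $j\leq\int n(\lambda)\,d\lambda+2\sup|a|$.
\end{lem}
\begin{proof}
Insert an interval at each jump and interpolate linearly. The first claim is then Banach's indicatrix theorem. For the second, discard the countably many $\lambda$ that are ends of jumps. If the jumps at $s_1<s_2$ both cross $\lambda$, then $\inf\{s>s_1:a(s)>\lambda\}$ is a point of continuity in $(s_1,s_2)$ where $a=\lambda$. So at most $n(\lambda)+1$ jumps cross $\lambda$. Integrate in $\lambda$.
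\end{proof}

We work over a small open cube $Q\subset\RR^n$ and identify covectors with vectors. Let $J=\{x\in Q:\sharp R_x\geq2\}$ and $\delta(x)=\operatorname{diam}R_x$. Let $\omega(x)$ be a Borel selection of $R_x$. It is continuous at the points of $Q\setminus J$.

\subsection{Structure of $J$}
First, $J$ is countably $(n-1)$-rectifiable, by the tangent cone argument of \cite{AAC,AG2}. For rational vectors $a\neq b$, let $J_{ab}$ be the relatively closed set of $x$ such that $R_x$ meets both closed balls of radius $|a-b|/8$ about $a$ and $b$. The union of these sets is $J$. If $J_{ab}$ accumulates at $x\in J_{ab}$ from the direction $e$, then \eqref{bal} provides a covector in each ball, both with the same value on $e$. Hence $|(a-b)\cdot e|\leq|a-b|/4$. So each $x\in J_{ab}$ has an integer $k$ such that
$$|(a-b)\cdot(y-x)|\leq\tfrac12|a-b||y-x|\qquad\text{for } y\in J_{ab},\ |y-x|<1/k.$$
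A set of diameter less than $1/k$ whose points share this $k$ lies in a Lipschitz graph.

In particular, $J$ is Lebesgue null, and $\Hn$-almost all of it is covered by countably many $C^1$ hypersurfaces. Let $\nu$ be the corresponding unit normal.

Along a regular $C^1$ curve $\gamma$, condition \eqref{bal} shows that the diameter of $R_{\gamma(s')}\cdot\dot\gamma(s')$ tends to $0$ as $s'\to s$, $s'\neq s$. So this diameter vanishes off a countable set. Apply this to the coordinate curves of the hypersurfaces. By Fubini's theorem, for $\Hn$-almost every $x\in J$ the set $R_x$ lies in a line parallel to $\nu(x)$.

Fix a unit vector $e$. By the area formula, almost every line parallel to $e$ meets $J$ in countably many points, all of which have the previous property and satisfy $\nu\cdot e\neq0$. Call such lines \emph{good}. At those points $w\mapsto w\cdot e$ is injective on $R_x$. So \eqref{bal} implies that, along a good line, $\omega$ has one-sided limits, which are the two extreme points of $R_x$. Its jump is
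\begin{equation}\label{jump}
-\delta\,\operatorname{sgn}(\nu\cdot e)\,\nu.
\end{equation}
Thus Lemma \ref{indicatrix} applies to $\xi\cdot\omega$ for each vector $\xi$, and $e\cdot\omega$ only jumps down.

\subsection{Bounded variation}
Join the Lagrangian pieces into a single map $(X,P)$ on a disjoint union of domains. Choose a Borel set $Y$ that it maps bijectively onto the graph of $\omega$ over $Q\setminus J$. (Exhaust the domain by compact sets, and take the lexicographically least preimage in the first one that contains a preimage.) Put
$$N=DP\,\adj(DX).$$
Let $\pi_e$ be the orthogonal projection onto $e^\perp$. Expanding along the row that corresponds to $e$, we see that the map $\pi_eX+(\xi\cdot P)e$ has Jacobian determinant $\xi\cdot Ne$. For a Borel set $B\subset Q$, the area formula gives
\begin{equation}\label{area}
\int_{e^\perp}\int_\RR\sharp\{x\in(B\setminus J)\cap(y+\RR e):\xi\cdot\omega(x)=\lambda\}\,d\lambda\,dy
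=\int_{Y\cap X^{-1}(B)}|\xi\cdot Ne|<\infty.
\end{equation}
The countably many points of $J$ on a good line do not affect the integral in $\lambda$.

Take $\xi=e$, and integrate the second claim of Lemma \ref{indicatrix} over the good lines. By \eqref{jump} and \eqref{area}, $\int_J\delta\,(\nu\cdot e)^2d\Hn<\infty$. Summing over an orthonormal basis, $\int_J\delta\,d\Hn<\infty$. By the first claim, the variation of $\xi\cdot\omega$ on the lines parallel to $e$ is therefore integrable, for all $\xi$ and $e$.

The slicing theorems for $BV$ functions \cite[\S3.11]{AFP} now show that $\omega\in BV(Q)$. They also say that the measure $\xi\cdot D\omega\,e$ and its total variation are the integrals of their counterparts on the lines. Using Lemma \ref{indicatrix} on all subintervals, we get
\begin{equation}\label{Domega}
D\omega|_J=-\delta\,\nu\otimes\nu\,\Hn|_J,\qquad
|\xi\cdot D\omega\,e|(B\setminus J)=\int_{Y\cap X^{-1}(B)}|\xi\cdot Ne|.
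\end{equation}

\subsection{Conclusion}
We have to show that $D\omega$ is symmetric. On $J$ this is clear from \eqref{Domega}.

The matrix $N$ is symmetric almost everywhere. Indeed, write $A=DX$ and $B=DP$, so that $A^TB$ is symmetric. The entries of $N$ are $n\times n$ minors of $D(X,P)$, so we may assume that this matrix has rank $n$. Then $(A+iB)^*(A+iB)=A^TA+B^TB$ is invertible, and hence so is $A_s=A+sB$ for all but finitely many real $s$. As $A_s^TB$ is symmetric, so are $BA_s^{-1}$ and $B\adj A_s$. Let $s\to0$.

Let $\mu$ be the image under $X$ of Lebesgue measure on $Y$. Since $X|_Y$ is injective, we may regard $N$ as a function on $Q\setminus J$. By \eqref{Domega}, $D\omega=N'\mu$ off $J$, for a matrix function $N'$ such that, $\mu$-almost everywhere, $|\xi\cdot N'e|=|\xi\cdot Ne|$ for all $\xi$ and $e$. The product of the polynomials $\xi\cdot(N'-N)e$ and $\xi\cdot(N'+N)e$ is zero. So $N'=\pm N$, which is symmetric. \qed

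\section{A balanced family that is not closed}

We prove Theorem \ref{thmC}. The plan is to start from boundary velocities that are not a gradient, and to remove the error by successive corrections at finer scales, in the spirit of Nash \cite{Na}. Each correction adds pairs of characteristics that carry opposite vorticity and collide near the boundary. The vorticity carried by the earlier characteristics is never touched.

The notation of this section is independent of the previous ones. We identify vector fields and one-forms in the plane, and $B_r$ is the disc of radius $r$ about $0$. \emph{Symmetric} means invariant under $y_1\mapsto-y_1$. Let $\Lambda$ be the triangular lattice with minimal distance $2$, and $\TT=\RR^2/\Lambda$. For $\xi\in\RR^2$, put $\xi^\flat=\xi\cdot dx-\frac12|\xi|^2dt$.

\subsection{Straight minimizers}
Let $f\in C^1(\TT)$, and let $\eta$ be a continuous one-form with compact support on $[0,\infty)\times\TT$. The \emph{action} of a curve $\gamma:[0,t]\to\TT$, identified with its graph, is
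$$f(\gamma(0))+\tfrac12\int_0^t|\dot\gamma|^2-\int_\gamma\eta.$$
By the direct method, it attains a minimum $U(t,x)$ among the $H^1$ curves that end at $(t,x)$. A \emph{ray} is a minimizer with constant velocity. Put $v=df+\eta|_{t=0}$. A function is \emph{$\eta$-dominated} if its increment along every arc $\gamma$ is at most $\frac12\int|\dot\gamma|^2-\int_\gamma\eta$. This property is local, it is preserved by maxima, and $U$ has it. We call $(f,\eta,W)$ \emph{admissible} if $W$ is a compact union of rays and $\eta$ is closed on $\{t>0\}\setminus W$.

\begin{lem}\label{rays}
A ray that starts at $z$ has velocity $v(z)$. If $(f,\eta,W)$ is admissible, every point is the end of a ray. Whenever every point is the end of a ray, $U$ is continuous, and the covectors $\dot\gamma^\flat$ of the rays form a balanced field on $\{t>0\}$ that equals $dU+\eta$ almost everywhere.
\end{lem}
\begin{proof}
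On a path of size $s$, replacing $\eta$ by a constant form costs $o(s)$. Move the start of a ray to $z+sy$ and join it straight to $\gamma(s)$. The action changes by $s\big((v(z)-\dot\gamma)\cdot y+|y|^2/2\big)+o(s)$, so $\dot\gamma=v(z)$. Likewise, cutting a corner at scale $s$ saves a positive multiple of $s$. So a minimizer made of two straight pieces is a ray.

Off $W$ the form $\eta$ is locally exact, so minimizers are straight there. If a minimizer meets $W$, replace it by a ray up to its last point in $W$. The result has at most two straight pieces, so it is a ray.

If every point is the end of a ray, then $U$ is a minimum over straight curves with speed at most $\sup|v|$. So it is continuous, and limits of rays are rays. Let a ray end at $p$ with covector $w$. Replace its last portion, of duration $k|q-p|$, by a segment that ends at $q$. Letting $q\to p$ and then $k\to\infty$, we get
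$$U(q)\leq U(p)+(w-\eta_p)(q-p)+o(|q-p|),$$
uniformly on compact subsets of $\{t>0\}$. So $U$ is locally Lipschitz there, and we conclude as in Proposition \ref{direct}.
\end{proof}

\subsection{Vorticity on a Cantor set}
We use a theorem of Uy \cite{Uy} (see also \cite{Kh}): \emph{if $E\subset\mathbb C$ is compact and has positive area, there is a nonconstant bounded Lipschitz function that is holomorphic off $E$.} Part (a) of the next lemma is an elementary case of Alberti's Lusin theorem for gradients \cite{Al}.

\begin{lem}\label{cantor}
There is a symmetric compact set $E_0\subset B_1$ with these properties.
\begin{enumerate}
\item[(a)] For each vector field $a$ on $B_1$ with $|a|\leq1$ and $\Lip a\leq1$, there is $\psi\in C^1_c(B_1)$, smooth off $E_0$, with $\nabla\psi=a$ on $E_0$, $|\nabla\psi|\leq C$ and $|D^2\psi|\leq C\dist(\cdot,E_0)^{-1/2}$.
\item[(b)] There is a locally Lipschitz field on $\RR^2$ whose curl is supported in $E_0$, is even in $y_1$, and has integral $1$.
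\end{enumerate}
\end{lem}
\begin{proof}
Start from $[-\frac14,\frac14]^2$. At step $k$, remove from each square a central cross of relative width $2^{-1-k/4}$. The limit set $E_0$ has positive area. The squares of generation $k$ have side comparable to $2^{-k}$, and mutual distances at least $c2^{-5k/4}$. Take cutoffs $\chi_Q$ at this last scale, equal to $1$ near $Q$, with disjoint supports within each generation.

(a) Let $c_Q$ be the centre of $Q$. Let $a_Q$ be $a(c_Q)$ minus the value of $a$ at the centre of the parent square, if there is one. Put $\psi=\sum_Q\chi_Q(y)\,a_Q\cdot(y-c_Q)$. Generation $k$ contributes $O(2^{-3k/4})$ to the gradient and $O(2^{k/2})$ to the Hessian, and only within $O(2^{-k})$ of $E_0$. This gives the bounds. On $E_0$ the series for $\nabla\psi$ telescopes to $a$.

(b) Let $G$ be Uy's function, extended to $E_0$ by continuity. The real and imaginary parts of $G\,dz$ are closed off $E_0$. By Liouville's theorem, one of them is not closed on the plane. Its curl is bounded and supported in $E_0$, so it has nonzero integral over some square $Q$ of the construction. Normalize this integral to $1$. On a thin ring around $Q$ that misses $E_0$, our form differs from $d\arg(y-c_Q)/2\pi$ by an exact form. Cutting off the primitive, we glue the two, and obtain a field whose curl lies in $E_0\cap Q$. Finally, average it with minus its mirror image.
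\end{proof}

Fix a smooth radial function $b$, with $0\leq b\leq1$, that is positive exactly on $B_{0.9}$.

\begin{lem}\label{vortex}
Given $\eps>0$ and $L\geq1$, there are a constant $C$, a symmetric compact set $E\subset B_{0.91}\setminus\{y_1=0\}$, and a symmetric Lipschitz field $Y$ supported in $B_{0.91}$, closed off $E$ but not closed, with the following property. If $|s|\leq1$ and $a$ is a field on $B_1$ with $|a|\leq1$ and $\Lip a\leq L$, there is $\psi\in C_c^1(B_1)$ such that
$$a'=a+s(Y-be_2)+\nabla\psi$$
vanishes on $E$, is locally Lipschitz off $E$, and satisfies $|a'|\leq\sup|a|+\eps$ and $|Da'|\leq C\dist(\cdot,E)^{-1/2}$.
\end{lem}
\begin{proof}
Take $\sigma\in(0,\frac14)$ and a logarithmic cutoff $\theta\in C_c^\infty(B_{1/4})$, with $0\leq\theta\leq1$, $\theta=1$ on $B_\sigma$ and $|y||\nabla\theta|\leq\eps/2$. Pull back the form in Lemma \ref{cantor}(b) by $y\mapsto(y+e_1/2)/\sigma$, and add its mirror image. The total curl is zero, so the sum is exact outside $B_1$. Cutting off a symmetric primitive, we get a symmetric Lipschitz field $\delta$, supported in $B_2$, with
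$$\operatorname{curl}\delta=\zeta(y+e_1/2)-\zeta(y-e_1/2),\qquad \supp\zeta\subset\sigma E_0,\qquad\textstyle\int\zeta=1.$$
Integration by parts gives $\int\delta=e_2$. The field $\sum_{i\in\ZZ^2}\delta(y-i)$ is closed, so it equals $e_2+\nabla\pi$ for a periodic $\pi\in C^{1,1}$. For small $h$, put
$$Y(y)=\sum_ib(hi)\,\delta(y/h-i),\qquad E=\bigcup_c\,(c+h\sigma E_0),$$
where $c$ runs over $h(\ZZ^2+e_1/2)\cap B_{0.9+h}$. The curl of $Y$ lies in $E$, and is nonzero because the $b(hi)$ are not constant along rows. The remainder
$$\varrho=Y-be_2-\nabla\big(hb\,\pi(y/h)\big)=\sum_i\big(b(hi)-b(y)\big)\delta(y/h-i)-h\pi(y/h)\nabla b$$
is $O(h)$, and its Lipschitz constant is bounded independently of $h$.

Let $a_1=a+s\varrho$. On each of the disjoint discs $c+B_{h/4}$, subtract from $a_1$ the gradient of $\theta((y-c)/h)\,a_1(c)\cdot(y-c)$. The result has norm at most $(1+\eps/2)\sup|a|+O(h)$, and equals $a_1-a_1(c)$ on $c+B_{h\sigma}$. By Lemma \ref{cantor}(a), rescaled to this last disc, a further gradient of size $O(h)$ makes it vanish on $E$. Now fix $h$ small enough.
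\end{proof}

\subsection{The building block}
Let $T=1-10^{-4}$ and $D=[0,T]\times\overline{B_{0.99}}$.

\begin{lem}\label{block}
Given $Y$ and $E$ as above, there are $s_0,c_0\in(0,1)$ and a nonnegative $q\in C_c^\infty(B_{0.99})$, positive on $\overline{B_{0.97}}$, with the following property. For $|s|\leq s_0$ there are, on $D$, a continuous one-form $\beta$, a continuous $\beta$-dominated function $\phi$, and a compact union $Z$ of straight segments starting at the points of $\{0\}\times E$, such that:
\begin{enumerate}
\item $|\beta|\leq1$, $\beta|_{t=0}=sY$, and $\beta$ is closed off $Z$;
\item the domination inequality is an equality along the segments;
\item $\phi\geq c_0$ on $Z\cup\supp\beta$, and $\phi\leq-c_0$ where $t=T$ or $|y|\geq0.96$;
\item $\phi(0,\cdot)\leq q$, with equality on $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $o=(0.01,0)$, and put
$$Q(t,y)=\frac12\Big(0.95^2-\frac{|y-o|^2}{1-t}\Big),\qquad v_s(y)=o-y+sY(y).$$
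For small $s$, the map $(t,y)\mapsto(t,y+tv_s(y))$ is a bi-Lipschitz homeomorphism of $[0,T]\times\RR^2$. Let $\omega_s$ be the form that equals $v_s(y)^\flat$ along the line issued from $y$. Its pull-back is $v_s\cdot dy+d(t|v_s|^2/2)$, so it is closed off the lines issued from $E$. We have $\omega_0=dQ$. The difference $\omega_s-dQ$ is $O(s)$, and vanishes off the tube of lines issued from $\overline{B_{0.91}}$. For small $s$ we have $|y-o|\leq0.93(1-t)$ on this tube, so $Q\geq0.018$ there.

We now work on the half $y_1\leq0$, and extend everything by symmetry. On this half, $Q\leq-0.009$ where $t=T$ or $|y|\geq0.96$. So the lines issued from $E\cap\{y_1<0\}$ reach the mirror $y_1=0$ before time $T$. We stop them there, and they form $Z$. As $Y$ is symmetric and Lipschitz, the lines issued from $y_1>0$ do not enter our half.

Let $k(t,y_2)$ be the $dy_1$ component of $\omega_s-dQ$ on the mirror. It vanishes at $t=0$, and we extend it by zero to $t<0$. For $y_1=-h<0$, put
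$$G(t,y)=-\frac{\chi(h)}h\int_{t-h}^t\int_{y_2}^{y_2+h}k,$$
where $\chi$ is a narrow cutoff equal to $1$ near $0$, independent of $s$. Then $G$ is $C^1$ up to the mirror, where $G=0$ and $\partial_1G=k$. Also $\|G\|_{C^1}=O(s)$, $G(0,\cdot)=0$, and $Q\geq0.01$ on $\supp G$.

Define $\phi=Q+G$ and $\beta=\omega_s-d\phi$. The normal component of $\beta$ vanishes on the mirror, so its symmetric extension is continuous, and closed off $Z$. To check domination, fold a curve into our half and use
$$\xi\cdot\dot\gamma-\tfrac12|\xi|^2\leq\tfrac12|\dot\gamma|^2,$$
which is an equality along the lines. This proves 1--3. Finally, $\phi(0,\cdot)$ does not depend on $s$, is smooth and positive near $E$, and is negative for $|y|\geq0.96$. So $q$ exists.
\end{proof}

\subsection{Reducing the error}
Let $\bar b=\sum_{j\in\Lambda}b(\cdot-j)$. The summands have disjoint supports, and yet they can shorten a vector at every point:

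\begin{lem}\label{average}
There are $\eps\in(0,\frac16)$ and smooth functions $\lambda(\xi)\in[0,1]$ and $\Psi(\xi,y)$, for $\xi\in\RR^2$ and $y\in\TT$, that vanish for $|\xi|\leq\frac14$ and satisfy
$$|\xi-\lambda(\xi)\bar b(y)\xi-\nabla_y\Psi(\xi,y)|\leq1-3\eps\qquad\text{for }|\xi|\leq1.$$
\end{lem}
\begin{proof}
Every line meets $\{\bar b>0\}$. Indeed, one of the six shortest vectors of $\Lambda$ makes an angle between $28^\circ$ and $88^\circ$ with its normal, so a multiple of that vector lies within $\cos28^\circ<0.9$ of the line. By compactness there are $R,c>0$ such that the mean of $\bar b$ on each segment of length $2R$ is at least $c$. For $|\nu|=1$, put
$$\psi_\nu(y)=\frac12\int_{-R}^R\operatorname{sgn}(s)\Big(1-\frac{|s|}R\Big)\bar b(y+s\nu)\,ds,\qquad w_\nu=\bar b\nu+\nabla\psi_\nu.$$
Integrating by parts, $w_\nu\cdot\nu$ is one of those means, so it is at least $c$. As $w_\nu$ is bounded, $|\nu-\mu w_\nu|\leq1-3\eps$ for some small $\mu,\eps>0$. Take $\lambda$ with values in $[0,\mu]$, equal to $0$ for $|\xi|\leq\frac14$ and to $\mu$ for $|\xi|\geq\frac12$. Put $\Psi=\lambda(\xi)|\xi|\psi_{\xi/|\xi|}$.
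\end{proof}

Let $(f,\eta,W)$ be admissible, and let $d$ be the distance to $W_0=W\cap\{t=0\}$. We say that the triple has \emph{type $(m,r)$}, where $1/r$ is an integer, if $\Lip v\leq m/r$ and $v=dg+e$, with $g\in C^1(\TT)$, $e$ locally Lipschitz off $W_0$, and
\begin{equation}\label{type}
|e|\leq m,\qquad e|_{W_0}=0,\qquad |De|\leq m\max\{1/r,(rd)^{-1/2}\}.
\end{equation}

\begin{prop}\label{step}
There are a constant $C$ and an integer $N\geq2$ such that each triple of type $(m,r)$ yields a triple $(f',\eta',W')$ of type $((1-\eps)m,r/N^2)$, with $\eta'=\eta$ for $t\geq r/m$ and
$$\|f'-f\|_{C^1}+\|v'-v\|_\infty\leq Cm,\qquad\|\eta'-\eta\|_\infty\leq Cm(1+m+\|v\|_\infty).$$
\end{prop}
\begin{proof}
The constants below do not depend on the triple or on $N$, which is chosen last. Let $l=r/N$. For $j\in\Lambda$, put $z_j=lj$ and $\xi_j=e(z_j)/m$. Call $z_j$ \emph{active} if $|\xi_j|>\frac14$. Integrating \eqref{type}, we see that $|e|>m/4$ implies $d>r/64$. So $|De|\leq10m/r$ within distance $O(l)$ of any such point.

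\emph{Step 1: the new error.} Let $\vartheta(\cdot-j)$ be a smooth partition of unity with compact supports, and put
$$e^1=e-m\sum_j\lambda(\xi_j)\,b(z/l-j)\,\xi_j-\nabla\Big(ml\sum_j\vartheta(z/l-j)\Psi(\xi_j,z/l)\Big).$$
If $z$ is not within distance $O(l)$ of an active point, then $e^1=e$ and $|e|\leq m/2$ at $z$. Otherwise, the relevant $\xi_j$ equal $\xi+O(1/N)$, where $\xi=e(z)/m$. As $\sum_j\nabla\vartheta(\cdot-j)=0$, the vector $e^1(z)/m$ is then the one in Lemma \ref{average}, up to $O(1/N)$. So $|e^1|\leq(1-2\eps)m$ everywhere.

There is $L\geq1+\Lip b$, depending only on $b$, $\vartheta$ and $\Psi$, such that $Lm/l$ bounds the Lipschitz constants of $e^1-e$ on $\TT$ and of $e^1$ on each active disc $z_j+B_l$. Fix $Y$ and $E$ from Lemma \ref{vortex} for these $\eps$ and $L$.

The active discs are disjoint. On each one, write $z=z_j+l\mathsf R_jy$, where the rotation $\mathsf R_j$ sends $e_2$ to $\xi_j/|\xi_j|$, and express vectors in the rotated frame. Apply Lemma \ref{vortex} with $a=e^1/m$ and $s=s_j:=-\lambda(\xi_j)|\xi_j|$. The terms that contain $b$ cancel, and we obtain a field
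\begin{equation}\label{newerror}
e'=e+m\sum_js_jY_j+\text{(gradient of a $C^1$ function)},
\end{equation}
where $Y_j$ is the copy of $Y$ in the disc $j$. It satisfies $|e'|\leq(1-\eps)m$. It vanishes on $W_0$ and on the copies of $E$. If $d'$ is the distance to the union of these sets, then $|De'|\leq Cm\max\{1/l,(ld')^{-1/2}\}$. For large $N$, this is \eqref{type} for the new parameters.

\emph{Step 2: moving coordinates.} Let $A=m/s_0$ and $v_j=v(z_j)$. Near an active point, use the coordinates $(\tau,y)$ given by
$$t=l\tau/A,\qquad x=z_j+tv_j+l\mathsf R_jy,$$
and let $D_j$ be the corresponding copy of $D$. In these coordinates the rays have velocity $\tilde v=\mathsf R_j^{-1}(v-v_j)/A$. This field vanishes at $0$ and has Lipschitz constant at most $1/N$.

It follows that the axes of two boxes stay at distance at least $2l(1-1/N)$, so the $D_j$ are disjoint. Also, a ray that meets $[0,T]\times B_3$ starts in $B_4$, so this larger box misses $W$. There $\eta$ is exact, and along any curve
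$$\tfrac12|\dot x|^2dt-\eta=Al\cdot\tfrac12|dy/d\tau|^2d\tau+d\Xi_j,\qquad\text{where } d\Xi_j=v_j^\flat-\eta.$$
Write $f=\Xi_j+Al\tilde f$ and $U=\Xi_j+Al\tilde U$, with $\Xi_j$ normalized so that $\tilde f(0)=0$. Then $\nabla\tilde f=\tilde v$, so $\tilde f$ is $O(1/N)$ in $C^{1,1}(B_3)$. Each point of $D_j$ is the end of a ray that stays in the larger box. Evaluating its action gives $\tilde U=O(1/N)$ on $D_j$.

\emph{Step 3: inserting the blocks.} Take $\beta_j$, $\phi_j$, $Z_j$ from Lemma \ref{block} with $s=s_0s_j$, and transport them to $D_j$. Fix a cutoff $\chi_0$, supported in $B_{0.97}$ and equal to $1$ on $B_{0.96}$. On $D_j$ define
$$\eta'=\eta+Al\beta_j,\qquad f'=\Xi_j+Al\big((1-\chi_0)\tilde f+q\big),\qquad U'=\Xi_j+Al\max\{\tilde U,\phi_j\}.$$
Change nothing outside the boxes, and let $W'=W\cup\bigcup Z_j$. Then $\eta'$ is closed off $W'$.

For large $N$ we have $|\tilde U|<c_0$. By property 3, the maximum is $\phi_j$ near $Z_j\cup\supp\beta_j$, and it is $\tilde U$ near the top and the side of the box. So $U'$ is $\eta'$-dominated. Moreover $q\geq\chi_0\tilde f$, and together with properties 3 and 4 this gives $U'(0,\cdot)\leq f'$. Thus $U'$ is a lower bound for the new action. The bound is attained by the rays in $W$, which miss the boxes. It is also attained by the segments in $Z_j$, by properties 2 and 4. So the new triple is admissible.

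On each active disc, $v'-v=A\nabla_y(q-\chi_0\tilde f)+ms_jY$. By \eqref{newerror}, $v'-e'$ is a gradient. Also $|v'-v|\leq Cm$, and $\Lip v'\leq Cm/l\leq(1-\eps)mN^2/r$. The remaining bounds follow from the formulas, as $d\tau=A\,dt/l$ and $dy=\mathsf R_j^{-1}(dx-v_jdt)/l$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Place a single block in $[0,1]\times\TT$, with $s=s_0$, and put $(f_0,\eta_0,W)=(q,\beta,Z)$. The dominated function $\max\{0,\phi\}$ shows that this triple is admissible. By Lemma \ref{vortex} with $a=s_0be_2$ and $s=s_0$, it has type $(2,r_0)$ whenever $1/r_0$ is a large integer. As $Y$ is not closed, $\eta_0$ is not closed on $\{0<t<1\}$. Choose $r_0$ so small that it is not closed on $\{r_0<t<1\}$.

Iterate Proposition \ref{step}. We get triples of types $(m_k,r_k)=(2(1-\eps)^k,r_0N^{-2k})$. The functions $f_k$ converge in $C^1$ to some $f$. The forms $\eta_k$ converge uniformly to some $\eta$, which equals $\eta_0$ for $t\geq r_0$. The errors tend to zero uniformly, so $v=df+\eta|_{t=0}$ equals $dg$ for some $g\in C^1(\TT)$. From $|v-v_k|\leq Cm_k$ and $\Lip v_k\leq m_k/r_k$ we obtain $g\in C^{1,\alpha}$, where $N^{-2\alpha}=1-\eps$.

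A limit of rays for $(f_k,\eta_k)$ is a ray for $(f,\eta)$, so every point is the end of one. By Lemma \ref{rays}, the rays start with velocity $\nabla g$, and they define a balanced field that equals $dU+\eta$ almost everywhere. This form is not closed on $\{r_0<t<1\}$.

It remains to pass to the setting of Section 2. Let $\TT^{n-1}=\TT\times(\RR/\ZZ)^{n-3}$, and let everything be independent of the new variables. A change that is small in $C^2$ makes the unit sphere of $\RR\times\RR^{n-1}$ agree with the paraboloids $w_0=\pm(1-|w|^2/2)$ near its poles, and keeps its symmetries. Dilate it by $(w_0,w)\mapsto(Bw_0,\sqrt B\,w)$, and take the result as $\{H=1\}$. For large $B$, it agrees with $w_0=\pm(B-|w|^2/2)$ for $|w|\leq\sup|\nabla g|+1$.

Use $g$ on both boundary components of $[0,2]\times\TT^{n-1}$. Then \eqref{nonchar} holds. The characteristic from $(0,z)$ has covector $B\,dt+\nabla g(z)^\flat$ and direction $(1,\nabla g(z))$. Let $K$ consist of the rays of duration at most $1$, and their mirror images under $t\mapsto2-t$. It is a family, and it is balanced off $t=1$.

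At a point $p$ with $t=1$, it suffices by symmetry to check \eqref{bal} for covectors $w_i$ of rays that come from $t=0$. Their limit minimizes $w(e)$ among the covectors of such rays at $p$. These have a positive $dt$ component, and $dt(e)\leq0$, so their mirror images take no smaller values on $e$. Hence $K$ is balanced.

On $\{t<1\}$ its field is $B\,dt+dU+\eta$, which is not closed. If $K$ were some $K_c$, then \eqref{first} would make its field closed, as in Proposition \ref{direct}. \qed

\begin{thebibliography}{99}
\bibitem{Al} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991).
\bibitem{AAC} G. Alberti, L. Ambrosio, P. Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. 76 (1992).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford, 2000.
\bibitem{An} P. Angulo Ardoy, \emph{Cut and conjugate points of the exponential map, with applications}, thesis, arXiv:1411.3933.
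\bibitem{AG} P. Angulo Ardoy, L. Guijarro, \emph{Balanced split sets and Hamilton-Jacobi equations}, Calc. Var. Partial Differential Equations 40 (2011); arXiv:0807.2046.
\bibitem{AG2} P. Angulo Ardoy, L. Guijarro, \emph{Cut and singular loci up to codimension 3}, Ann. Inst. Fourier 61 (2011), 1655--1681.
\bibitem{CCHW} P. Cannarsa, W. Cheng, J. Hong, W. Wei, \emph{On the cut locus of Hamilton--Jacobi equations I: structure and propagation via the touching approach}, arXiv:2609.02879.
\bibitem{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
\bibitem{CM} G. Crasta, A. Malusa, \emph{The distance function from the boundary in a Minkowski space}, arXiv:math/0612226.
\bibitem{Fa} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, 2008.
\bibitem{Kh} S. V. Khrushchev, \emph{Simple proof of a theorem on removable singularities of analytic functions satisfying a Lipschitz condition}, Zap. Nauchn. Sem. LOMI 113 (1981), 199--203.
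\bibitem{MM} C. Mantegazza, A. C. Mennucci, \emph{Hamilton-Jacobi equations and distance functions on Riemannian manifolds}, Appl. Math. Optim. 47 (2003).
\bibitem{Ma} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991).
\bibitem{MT} T. Miura, M. Tanaka, \emph{Delta-convex structure of the singular set of distance functions}, arXiv:2204.10449.
\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem{Sa} M. Santilli, \emph{Distance functions with dense singular sets}, arXiv:2007.08959.
\bibitem{Sp} J. E. Spingarn, \emph{Submonotone subdifferentials of Lipschitz functions}, Trans. Amer. Math. Soc. 264 (1981).
\bibitem{Uy} N. X. Uy, \emph{Removable sets of analytic functions satisfying a Lipschitz condition}, Ark. Mat. 17 (1979).
\end{thebibliography}

\end{document}
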